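\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MRC}{Maximal Rank Conjecture}
\newtheorem*{Lifting}{Lifting Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pt}[1]{\langle #1 \rangle_k}

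\begin{document}

\title[The maximal rank conjecture for quadrics]{Counting corners: a short tropical proof of the maximal rank conjecture for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jensen and Payne that a curve whose skeleton is a suitable chain of loops has special embeddings lying on the expected number of quadrics. The main step is the observation that a tropical polynomial in one variable has fewer corners than terms. One argument covers injectivity and surjectivity for all values of the Brill--Noether number, under weaker conditions on the edge lengths.
\end{abstract}

\maketitle

\section{Introduction}

Suppose a linear series $V \subset \cL(D_X)$ embeds a smooth curve $X$ in $\PP^r$. The equations of degree $m$ satisfied by $X$ form the kernel of the multiplication map
\[
\mu_m : \Sym^m V \rightarrow \cL(mD_X).
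\]
There are as few of them as a dimension count allows when $\mu_m$ has \emph{maximal rank}, that is, when it is injective or surjective. The following prediction goes back to Noether and Severi, and owes its modern form to Harris \cite{Har82}.

\begin{MRC}
If $X$ is a general curve of genus $g$, and $V$ is general among its linear series of degree $d$ and rank $r \geq 3$, then every $\mu_m$ has maximal rank.
\end{MRC}

\noindent Jensen and Payne \cite{JP16} treated the case $m = 2$, in every characteristic, by finding the required linear series on each curve with a prescribed skeleton. The purpose of this paper is to give a simpler proof of their theorem.

\medskip

Let $\Gamma$ be a chain of $g$ loops with bridges, as described in \S\ref{sec:divisors}. The $k$th loop has a top edge of length $\ell_k$ and a bottom edge of length $m_k$, and it lies between bridges of lengths $n_{k-1}$ and $n_k$. We assume that
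\begin{equation} \label{eq:lengths}
\min \{ \ell_k, n_{k-1}, n_k \} > 4g m_k \mbox{ for all } k, \quad \mbox{and} \quad m_1, \ldots, m_g \mbox{ are distinct.}
\end{equation}
Write $\rho(g,r,d) = g - (r+1)(g-d+r)$.

\begin{theorem} \label{thm:main}
Fix $r \geq 3$ and $d < g + r$ with $\rho(g,r,d) \geq 0$. Every smooth projective curve $X$ of genus $g$ over a nonarchimedean field whose analytification has skeleton $\Gamma$ carries a very ample complete linear series $\cL(D_X)$, of degree $d$ and rank $r$, for which
\[
\mu_2 : \Sym^2 \cL(D_X) \rightarrow \cL(2D_X)
\]
has maximal rank.
\end{theorem}

\noindent The characteristic is arbitrary and, as in \cite{JP16}, linear series are taken over an algebraically closed field. The admissible edge lengths of \cite[Definition~4.1]{JP16} are those for which $4gm_k < \ell_k \ll \min\{n_{k-1}, n_k\}$ and the $m_k$ satisfy no nontrivial linear relation with integer coefficients in $[-g-1,g+1]$. They satisfy (\ref{eq:lengths}), so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{JP16}. For the passage from $X$ to a general curve, see \cite[\S2]{JP16}.

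\begin{remark}
For general curves, several other proofs are known. In characteristic zero, Ballico \cite{Bal12} proved the case of quadrics by embedded degeneration, starting from his work with Fontanari on the surjective range \cite{BF10}, and Larson proved the whole conjecture \cite{Lar17}. Liu, Osserman, Teixidor i Bigas, and Zhang \cite{LOTZ21} proved the case of quadrics using limit linear series on a general chain of elliptic curves and a reduction to a sequence of critical cases. These results do not give the conclusion for a specified curve $X$. The same is true of the embedding theorem of Eisenbud and Harris \cite{EH83}, so we prove very ampleness directly, in \S\ref{sec:ample}. Later tropical work includes inductive procedures \cite{JP17} and the explicit independences used in genus $22$ and $23$ \cite{FJP20}.
\end{remark}

The proof runs as follows. We lift a divisor from $\Gamma$ to $X$ and obtain a basis $f_0, \ldots, f_r$ of $\cL(D_X)$ with known tropicalizations. A linear relation among a chosen set of products $f_i f_j$ gives a piecewise linear function whose slopes on successive bridges do not increase. This forces the slope to take a prescribed constant value on one of a list of subchains, which we call windows. On that window, the values of the relevant products at the top of the $k$th loop are the terms of a single tropical polynomial
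\[
F(t) = \min_i \{ c_i - it \},
\]
evaluated at $t = m_k$. The relation makes $0$ and these $m_k$, with at most one exception, corners of $F$. But $F$ has too few terms to have so many corners.

\begin{remark}
The framework is due to Jensen and Payne. From \cite{JP14, JP16} we take tropical independence, the functions $f_i$, the tableau filled by columns, the bounds on slopes in \S\ref{sec:permissible}, and the idea of working on subchains where the slope is constant. The band $j - i \leq g-d+r+1$ in our set of products also arises from the induction on $r$ in \cite[Theorem~1.2]{JP17}. We prove everything that we use from these papers. The one substantial result that we quote is the lifting theorem of \cite{CJP15}, which is also an input to \cite{JP16} and does not concern multiplication maps.

What is new is the count of corners and the placement of the windows. The first replaces the construction of linear relations among edge lengths in \cite[\S7]{JP16}. The second replaces the four separate arguments of \cite[\S\S8--9]{JP16} by one, which does not depend on the parity of $r$. We also do without the shape lemma for minima, the classification of special divisors on $\Gamma$, and the Gieseker--Petri theorem.
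\end{remark}

\section{Preliminaries} \label{sec:prelim}

The line bundles with the properties required in Theorem~\ref{thm:main} form a constructible subset of $\Pic^d(X)$, and whether it is empty can be tested after any extension of the ground field $K$. We may therefore take $K$ to be complete and algebraically closed, with value group $\RR$. The retraction $X(K) \rightarrow \Gamma$ is then surjective. We denote its linear extension to divisors by $\Trop$.

Piecewise linear functions on $\Gamma$ are continuous and have integer slopes. The coefficient of a point in $\ddiv \psi$ is the sum of the incoming slopes of $\psi$ there, and $R(D)$ is the set of $\psi$ with $D + \ddiv \psi \geq 0$. A divisor $D$ on $\Gamma$ has rank at least $r$ if, for each effective $E$ of degree $r$, some $\psi$ satisfies $D + \ddiv \psi \geq E$. For a nonzero rational function $f$ on $X$, the restriction $\trop(f)$ of $-\log|f|$ to $\Gamma$ is piecewise linear, and the slope formula \cite[Theorem~5.15]{BPR13} gives
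\[
\ddiv (\trop (f)) = \Trop (\ddiv f).
\]

\begin{definition}[\cite{JP14}]
Finitely many piecewise linear functions $\psi_I$ are \emph{tropically dependent} if, for some real constants $b_I$, the minimum of the numbers $\psi_I(p) + b_I$ is attained by at least two indices at each $p \in \Gamma$. Otherwise they are \emph{tropically independent}.
\end{definition}

\noindent A nontrivial linear relation $\sum c_I f_I = 0$ makes the functions $\trop(f_I)$ tropically dependent. This follows from the ultrametric inequality, with $b_I = \val(c_I)$ when $c_I \neq 0$ and $b_I$ very large otherwise.

\begin{Lifting}[{\cite[Theorem~1.1]{CJP15}}]
Let $X$ be a smooth projective curve of genus $g$ over $K$ whose skeleton is a chain of $g$ loops, and suppose that no $\ell_k / m_k$ is a ratio of two positive integers with sum at most $2g-2$. Then each divisor class on the skeleton is the tropicalization of a divisor class of the same rank on $X$.
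\end{Lifting}

\noindent The hypothesis holds for $\Gamma$, because $\ell_k / m_k > 4g$.

\section{Special divisors on a chain of loops} \label{sec:divisors}

From left to right, $\Gamma$ consists of $\beta_0, \gamma_1, \beta_1, \ldots, \gamma_g, \beta_g$. The bridge $\beta_k$ runs from $w_k$ to $v_{k+1}$ and has length $n_k$. The loop $\gamma_k$ is a closed circle, made of a top and a bottom edge from $v_k$ to $w_k$. (The outer bridges $\beta_0$ and $\beta_g$ are a convenience. They can be attached to the minimal skeleton with any lengths, and they affect neither divisor classes nor ranks.) Slopes on bridges are measured from left to right.

Let $u_k$ be the midpoint of $\beta_k$, and let $z_k$ be the midpoint of the top edge of $\gamma_k$, as in Figure~\ref{fig:loop}. Adapting notation from \cite{Pfl17}, for $t \in \RR$ we write $\pt{t}$ for the point of $\gamma_k$ at signed distance $tm_k$ from $v_k$, where the positive direction starts along the bottom edge. Thus $\pt{0} = v_k$ and $\pt{1} = w_k$. This makes $\gamma_k$ a quotient group of $\RR$, so a divisor on $\gamma_k$ has a \emph{sum} as well as a degree. Two divisors on a circle are equivalent exactly when they have the same degree and sum. By (\ref{eq:lengths}), we have $\pt{t} \neq \pt{t'}$ whenever $0 < |t - t'| \leq 4g$.

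\begin{figure}[ht]
\begin{tikzpicture}
\draw (0,0.8) circle (1);
\draw (-4.4,0)--(-0.6,0);
\draw (0.6,0)--(4.4,0);
\fill (-0.6,0) circle (0.05);
\fill (0.6,0) circle (0.05);
\fill (0,1.8) circle (0.05);
\fill (-2.5,0) circle (0.05);
\fill (2.5,0) circle (0.05);
\node at (-0.8,-0.28) {\footnotesize $v_k$};
\node at (0.85,-0.28) {\footnotesize $w_k$};
\node at (0,2.05) {\footnotesize $z_k$};
\node at (-2.5,-0.28) {\footnotesize $u_{k-1}$};
\node at (2.5,-0.28) {\footnotesize $u_k$};
\node at (-3.6,0.25) {\footnotesize $\beta_{k-1}$};
\node at (3.6,0.25) {\footnotesize $\beta_k$};
\node at (0,0.8) {\footnotesize $\gamma_k$};
\end{tikzpicture}
\caption{The $k$th loop and its two bridges.}
\label{fig:loop}
\end{figure}

Put $s = g - d + r \geq 1$ and $\rho = \rho(g,r,d)$, so that $g = (r+1)s + \rho \geq r + s$. The next definition is a form of the lingering lattice paths of \cite{CDPR12}.

\begin{definition}
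A \emph{schedule} consists of integer \emph{positions} $a_0(k) < \cdots < a_r(k)$ at each \emph{time} $k = 0, \ldots, g$, with $a_i(0) = i$ and $a_i(g) = i + s$, together with real \emph{labels} $x_1, \ldots, x_g$ in $[0, r+s-1]$. Step $k$, from time $k-1$ to time $k$, must be either
\begin{itemize}
\item a \emph{move}, in which exactly one index changes position, from $x_k$ to $x_k + 1$, or
\item a \emph{pause}, in which no position changes and $x_k$ is not an integer.
\end{itemize}
\end{definition}

\noindent There are $(r+1)s$ moves and $\rho$ pauses. To a schedule we attach the divisor
\[
D = r w_0 + \sum_{k=1}^g \pt{x_k + 1} - s v_{g+1},
\]
which has degree $d$. Functions in $R(D)$ are concave on each bridge.

Suppose $\psi$ has slope $a$ just to the left of $v_k$ and slope $a'$ just to the right of $w_k$. The part of $D + \ddiv \psi$ on $\gamma_k$ is $\pt{x_k+1} + a \pt{0} - a' \pt{1} + \ddiv (\psi|_{\gamma_k})$, so it has
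\begin{equation} \label{eq:loop}
\mbox{degree } \ 1 + a - a' \quad \mbox{ and sum } \ \pt{x_k + 1 - a'}.
\end{equation}
Conversely, each divisor on $\gamma_k$ with this degree and sum arises from some choice of $\psi|_{\gamma_k}$.

\begin{lemma} \label{lem:cross}
Let $\psi \in R(D)$, with $a$ and $a'$ as above. If $a \leq a_i(k-1)$ then $a' \leq a_i(k)$, and if $a' \geq a_i(k)$ then $a \geq a_i(k-1)$.
\end{lemma}

\begin{proof}
By (\ref{eq:loop}), $a' \leq a + 1$. So either implication can fail only if $a' = a+1$ and the index $i$ stays at $a$ or at $a + 1$ during step $k$. The effective divisor in (\ref{eq:loop}) is then zero, which gives $x_k = a$. Hence step $k$ moves some index from $a$ to $a+1$, and no index can stay at either position.
\end{proof}

\begin{lemma} \label{lem:rank}
The divisor $D$ has rank at least $r$.
\end{lemma}

\begin{proof}
Let $E$ be effective of degree $r$. Give $\psi$ the slope $a_j(k)$ along the part of $\beta_k$ that has exactly $j$ points of $E$ to its right, counted with multiplicity. Then $D + \ddiv \psi \geq E$ away from the loops. If $E$ has $e$ points on $\gamma_k$, the degree in (\ref{eq:loop}) has the form $1 + a_j(k-1) - a_{j-e}(k)$. For $e > 0$ this exceeds $e$, because $a_j(k-1) > a_{j-1}(k)$. For $e = 0$, either the degree is $1$, or $j$ moves and both the degree and the sum vanish. In each case we can choose $\psi|_{\gamma_k}$ so that $D + \ddiv \psi \geq E$ on $\gamma_k$.
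\end{proof}

The lifting theorem now provides a divisor $D_X$ of degree $d$ and rank at least $r$ with $\Trop(D_X) = D + \ddiv \chi$ for some $\chi$. For nonzero $f \in \cL(D_X)$, put $\psi_f = \trop(f) + \chi$. Then
\[
D + \ddiv \psi_f = \Trop(D_X + \ddiv f) \geq 0 .
\]
Choose $P, Q \in X(K)$ retracting to $w_0$ and $v_{g+1}$. For $0 \leq i \leq r$, choose a nonzero $f_i \in \cL(D_X - (r-i)P - iQ)$, and set $\psi_i = \psi_{f_i}$.

\begin{proposition} \label{prop:basis}
The function $\psi_i$ has slope $a_i(k)$ along all of $\beta_k$, and $f_0, \ldots, f_r$ is a basis of $\cL(D_X)$.
\end{proposition}

\begin{proof}
The slope of $\psi_i$ is at most $i$ at $w_0$ and at least $i + s$ at $v_{g+1}$. Concavity and Lemma~\ref{lem:cross} carry the first bound to the right and the second to the left, and together they give the slope $a_i(k)$. Functions with distinct slopes on a bridge are tropically independent, so the $f_i$ are linearly independent. If the rank of $D_X$ exceeded $r$, we could have chosen $f_0$ in $\cL(D_X - (r+1)P)$. Then $\psi_0$ would have negative slope at $w_0$, contrary to what we have just shown.
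\end{proof}

By (\ref{eq:loop}), the divisor $D_i = D + \ddiv \psi_i$ is
\begin{equation} \label{eq:Di}
D_i = (r-i) w_0 + \sum_k \pt{x_k + 1 - a_i(k)} + i v_{g+1},
\end{equation}
where $k$ runs over the steps at which $i$ does not move.

\begin{lemma} \label{lem:shape}
On $\gamma_k$ we have $\psi_i(v_k) \leq \psi_i \leq \psi_i(w_k) \leq \psi_i(v_k) + g m_k$. Moreover, with $a = a_i(k-1)$,
\begin{align*}
\psi_i(z_k) - \psi_i(v_k) &= m_k \max \{ a - x_k - 1, 0 \}, \\
\psi_i(w_k) - \psi_i(z_k) &= m_k \min \{ a, x_k \}.
\end{align*}
\end{lemma}

\begin{proof}
Whether or not $i$ moves at step $k$, formula (\ref{eq:Di}) gives
\[
\ddiv (\psi_i|_{\gamma_k}) = \pt{x_k + 1 - a} - \pt{x_k + 1} - a \pt{0} + a \pt{1}.
\]
Cut $\gamma_k$ at $z_k$, so that it is parametrized by an interval of values of $t$ containing $[-2g, 2g]$. The step function $a \mathbf{1}_{(0,1)} - \mathbf{1}_{(x_k + 1 - a, \, x_k + 1)}$ has integral zero, so it is the slope of a function on $\gamma_k$. That function has the displayed divisor, and so differs from $\psi_i$ by a constant. Integrating over $t < 0$ and over $t > 1$ gives the two formulas. We also see that $\psi_i$ is nondecreasing along both edges from $v_k$ to $w_k$, with total increase at most $a m_k \leq g m_k$.
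\end{proof}

\section{Permissible functions} \label{sec:permissible}

\begin{notation}
A \emph{pair} is $I = (i,j)$ with $0 \leq i \leq j \leq r$. We write $\psi_I = \psi_{ij} = \psi_i + \psi_j$, and $a_I(k) = a_i(k) + a_j(k)$ for its slope on $\beta_k$. This slope is nondecreasing in $k$.
\end{notation}

\noindent Since $\psi_{ij} = \trop(f_i f_j) + 2 \chi$, tropical independence of a set of these functions implies linear independence of the corresponding products.

Suppose that $\{ \psi_I \ | \ I \in \cA \}$ is tropically dependent, for some set of pairs $\cA$, with constants $b_I$. Put
\[
\theta = \min_{I \in \cA} \{ \psi_I + b_I \},
\]
and call $I \in \cA$ \emph{minimal} at the points where $\psi_I + b_I = \theta$. Let $\sigma_k$ be the slope of $\theta$ just to the right of $u_k$. The following lemma corresponds to \cite[Proposition~5.2 and Lemma~6.2]{JP16}, where functions satisfying the inequalities in (ii) are called permissible. The argument for (iii) is from \cite[Corollary~3.4]{JP17}.

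\begin{lemma} \label{lem:slopes}
The slopes $\sigma_k$ have the following properties.
\begin{enumerate}
\item[(i)] At least two pairs $I$ with $a_I(k) = \sigma_k$ are minimal at $u_k$.
\item[(ii)] If $I$ is minimal at a point of $\gamma_k$, then $a_I(k-1) \leq \sigma_{k-1}$ and $\sigma_k \leq a_I(k)$.
\item[(iii)] $2r - 2 \geq \sigma_0 \geq \sigma_1 \geq \cdots \geq \sigma_g \geq 2s + 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two of the functions agree with $\theta$ on a short segment to the right of $u_k$, which proves (i).

By Lemma~\ref{lem:shape}, each $\psi_I$ varies by at most $2gm_k$ on $\gamma_k$, and is smallest at $v_k$ and largest at $w_k$. The same then holds for $\theta$. So, if the nonnegative function $\psi_I + b_I - \theta$ vanishes somewhere on $\gamma_k$, it is at most $2gm_k$ at both $v_k$ and $w_k$. Now $\theta$ is concave on bridges. If $a_I(k-1) > \sigma_{k-1}$, this difference has slope at least $1$ from $u_{k-1}$ to $v_k$, so its value at $v_k$ is at least $n_{k-1}/2 > 2gm_k$. Likewise, if $a_I(k) < \sigma_k$, its value at $w_k$ is at least $n_k/2 > 2gm_k$. This proves (ii).

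The outer inequalities in (iii) follow from (i), since each of $0$, $1$, $2r-1$, and $2r$ is the sum $i + j$ of only one pair. Suppose $\sigma_{k-1} < \sigma_k$, and take two distinct pairs that are minimal on a short segment of $\beta_{k-1}$ ending at $v_k$. They have the same slope on $\beta_{k-1}$. By (ii), both slopes increase at step $k$, so both pairs contain the index that moves. Their other indices then have the same position, and the pairs are equal, a contradiction.
\end{proof}

\section{Windows and level pairs} \label{sec:windows}

We now choose the schedule and the set $\cA$. Each slope allowed by Lemma~\ref{lem:slopes}(iii) is assigned a period of time in which it will be ruled out.

Begin with the moves alone, in the following order: the index $r$ moves $s$ times, then $r - 1$ moves $s$ times, and so on down to $0$. During the turn of the index $h$, the positions are
\begin{equation} \label{eq:positions}
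0, \ldots, h-1, \quad y, \quad h + s + 1, \ldots, r + s, \qquad \mbox{with } h \leq y \leq h + s.
\end{equation}
For each integer $\tau$ with $2s + 2 \leq \tau \leq 2r - 2$, we define an index $h = h(\tau)$ and a \emph{window} $W_\tau$, of one of two types.
\begin{enumerate}
\item[(a)] If $\tau < 4s$, then $h = \tau - 2s$, and $W_\tau$ is the period in which $h$ travels from $y_- = \max \{ h, s \}$ to $y_+ = \min \{ h + s, 2s \}$. Here $y_- < y_+$ and $y_- + y_+ = \tau$.
\item[(b)] If $\tau \geq 4s$, then $h = \lceil \tau / 2 \rceil$, and $W_\tau$ is the instant just after the first move of $h$, when $y = h + 1$.
\end{enumerate}
In both types, $2 \leq h \leq r - 1$. The index $h(\tau)$ increases strictly with $\tau$, except that two windows of type (b) may be the same instant. So the windows occur in order of decreasing $\tau$, and each ends no later than the next begins.

Next we add the pauses. Let
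\[
\cB = \{ (i,j) \ | \ j > 2s \mbox{ and } j - i \geq s + 2 \},
\]
and choose any subset $\cB' \subset \cB$ of size $\min \{ \rho, \# \cB \}$. Let $\cA$ consist of $\cB'$ and all pairs outside $\cB$. For each $(i,j) \in \cB'$, the number $\tau = i + j + s$ lies between $3s + 1 \geq 2s+2$ and $2j - 2$. We lengthen $W_\tau$ by inserting a pause at its beginning, with label $h(\tau) - \frac{1}{2}$. Where two windows were the same instant, the pauses for the larger $\tau$ come first, so the windows remain in order. The other $\rho - \# \cB'$ pauses go at the end of the schedule, with label $\frac{1}{2}$.

We make one exception, for use in \S\ref{sec:ample}. If $r = 3$ and $s \geq 2$, there are no windows and $\cB$ is empty. In this case we order the moves by repeating the sequence of indices $3, 2, 1, 0$ a total of $s$ times.

\begin{definition}
A pair $I$ is \emph{level} on $W_\tau$ if $a_I(k) = \tau$ at every time $k$ in $W_\tau$.
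\end{definition}

\begin{lemma} \label{lem:window}
Suppose $W_\tau$ runs from time $\alpha$ to time $\omega$, and let $N = \omega - \alpha$ be its number of steps.
\begin{enumerate}
\item[(i)] If $a_I(\alpha) \leq \tau \leq a_I(\omega)$, then either $I$ is level, or $W_\tau$ has type \textup{(a)} and $I = (h,h)$.
\item[(ii)] A level pair $(i,j)$ has $i < h$. Its positions are $i$ and $\tau - i$, and they satisfy $i \leq x_k$ and $x_k + 1 \leq \tau - i$ at each step $k$ of $W_\tau$.
\item[(iii)] The number of level pairs in $\cA$ is at most $N$ in type \textup{(a)}, and at most $N + 1$ in type \textup{(b)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I = (i,j)$ satisfy the hypothesis of (i), as every level pair does.

\smallskip

\noindent \emph{Type} (a). If exactly one index of $I$ were $h$, the other would have its position in $[\tau - y_+, \tau - y_-] = [y_-, y_+]$, which (\ref{eq:positions}) forbids. If neither index is $h$, then $I$ is level. In that case $2h \leq \tau \leq 2h + 2s$ forces $i < h < j$, and so $i + j + s = \tau$. This gives (i), and also (ii), since $h - \frac{1}{2} \leq x_k \leq h + s - 1$.

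From $i + j = h + s$ and $0 \leq i < h < j$ we get $y_- < j \leq h + s$. If $j > 2s$, then $i < s$ and $I \in \cB$. So a level pair outside $\cB$ has $y_- < j \leq y_+$, and there is at most one such pair for each move in $W_\tau$. Each level pair in $\cB'$ has contributed a pause to $W_\tau$. This gives (iii).

\smallskip

\noindent \emph{Type} (b). Nothing moves, so $I$ is level. The position $h$ is vacant and $\tau$ is $2h - 1$ or $2h$, so $i < h \leq j$. This gives (ii), since $x_k = h - \frac{1}{2}$. At most one level pair has $j = h$. The others have $j > h \geq 2s$ and $i + j + s = \tau$, and hence $j - i = 2j + s - \tau \geq s + 2$. They lie in $\cB$, and each one that belongs to $\cA$ has contributed a pause to $W_\tau$.
\end{proof}

\begin{example}
Let $(g,r,d) = (13,5,16)$, so that $s = 2$, $\rho = 1$, and $\cB = \{ (0,5), (1,5) \}$. Take $\cB' = \{ (1,5) \}$. Then $\cA$ consists of the $20$ pairs other than $(0,5)$, step $4$ is the pause, and the windows are as follows.
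\[
\begin{array}{c|c|c|l|l}
\tau & \mbox{type} & \mbox{steps} & \mbox{positions} & \mbox{level pairs in } \cA \\ \hline
8 & \mbox{(b)} & 4 & 0,1,2,3,5,7 & (1,5), \ (3,4) \\
7 & \mbox{(a)} & 6 & 0,1,2,y,6,7 \quad (3 \leq y \leq 4) & (1,4) \\
6 & \mbox{(a)} & 8, 9 & 0,1,y,5,6,7 \quad (2 \leq y \leq 4) & (0,4), \ (1,3)
\end{array}
\]
\end{example}

\section{Proof of Theorem~\ref{thm:main}: maximal rank} \label{sec:rank}

\begin{proposition} \label{prop:independent}
The functions $\psi_I$, for $I \in \cA$, are tropically independent.
\end{proposition}

\begin{proof}
Assume that they are dependent, and use the notation of \S\ref{sec:permissible}.

\smallskip

\noindent \emph{Step 1: A window of constant slope.} By Lemma~\ref{lem:slopes}(iii), we have $2s + 2 \leq 2r - 2$, and $\sigma_k \geq 2s+2$ for all $k$. So there is a largest $\tau$ such that $\sigma_k \geq \tau$ at the end of $W_\tau$. At the start of $W_\tau$ we have $\sigma_k \leq \tau$. Indeed, this is automatic if $\tau = 2r-2$, and otherwise it already holds at the end of the earlier window $W_{\tau + 1}$. Hence $\sigma_k = \tau$ throughout $W_\tau$. Let $h$, $\alpha$, $\omega$, and $N$ refer to this window.

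\smallskip

\noindent \emph{Step 2: A tropical polynomial.} Define a function $\varphi$ on the bridges $\beta_\alpha, \ldots, \beta_\omega$ and the points $z_{\alpha + 1}, \ldots, z_\omega$ by giving it slope $\tau$ on these bridges and setting $\varphi(u_\alpha) = 0$ and
\[
\varphi(z_k) - \varphi(v_k) = (\tau - x_k - 1) m_k, \qquad \varphi(w_k) - \varphi(z_k) = x_k m_k.
\]
Let $(i,j) \in \cA$ be level; it is determined by $i$. By Lemmas~\ref{lem:shape} and \ref{lem:window}(ii), the corresponding increments of $\psi_{ij}$ are $(\tau - i - x_k - 1) m_k$ and $(i + x_k) m_k$. It follows that $\psi_{ij} + b_{ij} - \varphi$ has one constant value $c_i$ on all of these bridges, and the value $c_i - i m_k$ at $z_k$. Put
\[
F(t) = \min_i \{ c_i - it \},
\]
with one term for each level pair in $\cA$. A \emph{corner} of $F$ is a real number at which two terms attain the minimum. The terms have distinct slopes, so $F$ has fewer corners than terms.

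\smallskip

\noindent \emph{Step 3: Counting corners.} Two pairs with $a_I(\alpha) = \tau$ are minimal at $u_\alpha$, by Lemma~\ref{lem:slopes}(i). Both are level, by Lemma~\ref{lem:window}(i) and the inequality $2y_- < \tau$ in type (a). So $0$ is a corner.

Let $\alpha < k \leq \omega$. At least two pairs are minimal at $z_k$. By Lemmas~\ref{lem:slopes}(ii) and \ref{lem:window}(i), they are all level, except possibly for $(h,h)$ in type (a). Therefore
\begin{equation} \label{eq:value}
\theta(z_k) - \varphi(z_k) = F(m_k),
\end{equation}
and $m_k$ is a corner unless this exception occurs.

The $N + 1$ numbers $0, m_{\alpha + 1}, \ldots, m_\omega$ are distinct. In type (b) they are all corners, which is impossible, because $F$ has at most $N + 1$ terms by Lemma~\ref{lem:window}(iii). In type (a), $F$ has at most $N$ terms, so at least two of these numbers are not corners. Thus $(h,h)$ is minimal at two points $z_k$ and $z_{k'}$ with $k < k'$.

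\smallskip

\noindent \emph{Step 4: The pair $(h,h)$.} Lemma~\ref{lem:slopes}(ii) gives $\tau \leq 2a_h(k) \leq 2a_h(k'-1) \leq \tau$. So $h$ is at $\tau/2$ at both times $k$ and $k' - 1$. The pauses of $W_\tau$ occur while $h$ is at $y_- < \tau/2$. It follows that $k' = k + 1$, and that these two steps move $h$, with $x_k = \tau/2 - 1$ and $x_{k+1} = \tau/2$. By Lemma~\ref{lem:shape},
\[
\psi_{hh}(w_k) - \psi_{hh}(z_k) = 2 x_k m_k \quad \mbox{and} \quad \psi_{hh}(z_{k+1}) - \psi_{hh}(v_{k+1}) = 0.
\]
The corresponding increments of $\varphi$ are $x_k m_k$ and $x_k m_{k+1}$, and $\psi_{hh} + b_{hh} - \varphi$ has a constant value $c$ on $\beta_k$. Now (\ref{eq:value}) reads
\[
F(m_k) = c - x_k m_k \quad \mbox{and} \quad F(m_{k+1}) = c - x_k m_{k+1}.
\]
Since $m_k \neq m_{k+1}$, the graph of $F$ has a chord of slope $-x_k \leq -h$. But every slope $-i$ of $F$ is greater than $-h$, by Lemma~\ref{lem:window}(ii). This is a contradiction.
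\end{proof}

\begin{proof}[Proof that $\mu_2$ has maximal rank]
By Proposition~\ref{prop:independent}, the products $f_i f_j$ with $(i,j) \in \cA$ are linearly independent. If $\rho \geq \# \cB$, then $\cA$ contains every pair, and $\mu_2$ is injective. Otherwise $\cB$ is nonempty, so $r > 2s$ and
\[
\# \cB = \sum_{j = 2s+1}^r (j - s - 1) = \frac{(r-1)(r-2s)}{2}.
\]
Then
\[
\# \cA = \binom{r+2}{2} - \# \cB + \rho = (r-1)s + 2r + 1 + \rho = 2d - g + 1.
\]
Since $d = g + r - s > g$, the divisor $2D_X$ is nonspecial. So $\cL(2D_X)$ has dimension $2d - g + 1$, and $\mu_2$ is surjective.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: very ampleness} \label{sec:ample}

The only feature of the schedule that we need here is that
\begin{equation} \label{eq:gaps}
\mbox{at each time $k$, at least two indices $i$ satisfy } a_{i+1}(k) = a_i(k) + 1.
\end{equation}
For $r \geq 4$ this is visible in (\ref{eq:positions}). For $r = 3$ the indices move in the repeating order $3,2,1,0$, so the four positions always lie among five consecutive integers, and (\ref{eq:gaps}) holds again.

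\begin{proof}[Proof that $D_X$ is very ample]
If it is not, some effective divisor $Z$ of degree $2$ imposes at most one condition on $\cL(D_X)$. Write $\Trop(Z) = p + q$. For any $i < j$, there is then a nonzero $f = c f_i + c' f_j$ in $\cL(D_X - Z)$, and
\[
E = D + \ddiv \psi_f \geq p + q.
\]
On each bridge $\psi_i$ and $\psi_j$ have distinct slopes, so $\psi_f = \min \{ \psi_i + \val(c), \psi_j + \val(c') \}$ there. By concavity and Lemma~\ref{lem:cross}, once $\psi_f$ has the slope of $\psi_i$ on a bridge, it keeps the slopes of $\psi_i$ on all bridges from that point on.

Divide $\Gamma$ into \emph{cells}, namely the loops and the connected components of their complement. In each of three cases, a suitable choice of $i$ and $j$ gives a contradiction.

\smallskip

\noindent \emph{Case 1: $p$ and $q$ lie on the same loop $\gamma_k$.} Take $i$ as in (\ref{eq:gaps}) and $j = i+1$. In (\ref{eq:loop}) we have $a \leq a_{i+1}(k-1) \leq a_i(k) + 1$ and $a' \geq a_i(k)$, and the degree is at least $2$. So $a' = a_i(k)$, and $E|_{\gamma_k} = p + q$ has sum $\pt{x_k + 1 - a_i(k)}$. This cannot hold for two different values of $i$.

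\smallskip

\noindent \emph{Case 2: $p$ and $q$ lie in the same cell, contained in $\beta_k$.} If $0 < k < g$, take $i$ as in (\ref{eq:gaps}). If $k = 0$, take $i = r - 1$, and if $k = g$, take $i = 0$. With $j = i + 1$, the slopes of $\psi_f$ show that $E$ has degree at most $1$ on this cell.

\smallskip

\noindent \emph{Case 3: the cell of $p$ is to the left of the cell of $q$.} By (\ref{eq:Di}), the only common point of $D_{r-1}$ and $D_r$ is $v_{g+1} \neq p$, and the only common point of $D_0$ and $D_1$ is $w_0 \neq q$. Choose $j \in \{ r-1, r \}$ with $p \notin D_j$, and $i \in \{ 0, 1 \}$ with $q \notin D_i$. Then $i < j$, because $r \geq 3$. Either $\psi_f$ has the slopes of $\psi_j$ on the bridges in a neighborhood of the cell of $p$, or it has the slopes of $\psi_i$ on the bridges in a neighborhood of the cell of $q$. Accordingly, $E$ agrees with $D_j$ on the first cell or with $D_i$ on the second. (On a loop this follows from (\ref{eq:loop}), since an effective divisor of degree at most $1$ is determined by its degree and sum.) Both alternatives contradict $E \geq p + q$.
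\end{proof}

Together with Proposition~\ref{prop:basis} and \S\ref{sec:rank}, this proves Theorem~\ref{thm:main}.

\end{document}
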